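\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\iprod}[1]{\langle #1\rangle}
\newcommand{\clip}[3]{[#1]_{#2}^{#3}}

\title{Private Heavy-Tailed Mean Estimation in One Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kamath, Singhal, and Ullman that
\[
n=\Theta\left(\frac1{\alpha^2}+\frac1{\eps\alpha^{\frac{k}{k-1}}}+\frac{\log R}{\eps}\right)
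\]
samples are necessary and sufficient to estimate, to accuracy $\alpha$ and under
$\eps$-differential privacy, a mean in $(-R,R)$ of a distribution with bounded $k$-th
moment. The estimator is a single draw from the exponential mechanism, with no search
for a range, no splitting of the sample, and no boosting. Its analysis consists of a
pointwise inequality for clipping, a Chernoff bound, and a change of variables. A union
bound over directions turns the same argument into a proof of their multivariate theorem
for pure privacy.
\end{abstract}

\tableofcontents

\section{Introduction}

How many samples does it take to estimate a mean, if no single sample may have much
influence on the answer? For a distribution of variance at most $1$, averaging
$O(1/\alpha^2)$ samples gives error $\alpha$. But one outlier can move the average
anywhere, so the average is not \emph{differentially private} (DP)~\cite{DMNS06}.
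Limiting the influence of outliers biases the estimate, and heavier tails make the bias
larger.

Kamath, Singhal, and Ullman~\cite{KSU20} determined the resulting sample complexity for
distributions with bounded $k$-th moments. Their estimator clips the data to a short
interval and adds noise to the average. The interval has to lie near the unknown mean, so
a second private algorithm must be designed, analyzed, and run first in order to find it.
In high dimensions, their pure DP estimator also needs a tournament among candidate means.
This suggests the following question.
\begin{quote}
\emph{Can the optimal sample complexity be proved without first locating the data?}
\end{quote}
We show that it can. Each candidate answer serves as its own clipping center, and one
elementary inequality controls all of the centers at once.

\subsection{Results, Techniques, and Discussion}

Definitions are collected in Section~\ref{sec:prelim}. All implied constants are absolute,
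and in particular do not depend on $k$. We begin with the main theorem of~\cite{KSU20}.

\begin{theorem}[Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:main}
Let $k\ge2$, $0<\eps,\alpha<1$, and $R>1$. Consider the distributions on $\R$ whose mean
$\mu$ lies in $(-R,R)$ and which satisfy $\E|X-\mu|^k\le1$. The least number of samples
with which an $\eps$-DP algorithm can estimate $\mu$ to within $\alpha$, with probability
at least $2/3$ for each such distribution, is
\[
\Theta\left(\frac1{\alpha^2}+\frac1{\eps\alpha^{\frac{k}{k-1}}}+\frac{\log R}{\eps}\right).
\]
For failure probability $\beta\le1/3$, it suffices to multiply the first two terms by
$O(\log(1/\beta))$.
\end{theorem}

Let $F(\theta)$ be the average of the residuals $\theta-X_i$, each clipped to $[-2T,2T]$,
where $T\approx\alpha^{-1/(k-1)}$. We output $\theta\in[-R,R]$ with density proportional
to $e^{-\gamma|F(\theta)|}$, where $\gamma=\eps n/(8T)$. Privacy is immediate, and accuracy
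takes two short lemmata.

The first says that $|F(\theta)|$ equals $|\theta-\mu|$ up to a small error when
$|\theta-\mu|\le T$, and is at least about $T$ otherwise. This is a statement about
infinitely many values of $\theta$, but it needs no uniform convergence argument.
Inequality~\eqref{eq:key} bounds a clipped residual by a function of $\theta$ alone plus a
function of the sample point alone, so only two fixed sums have to concentrate.

The second lemma draws the conclusion. The output density resembles a Laplace density
centered at $\mu$, plus a low flat floor, and one change of variables bounds the
contribution of each. The three terms of Theorem~\ref{thm:main} come from the Chernoff
bound, the Laplace tail, and the floor, in that order.

The second lemma is no harder in $\R^d$ than on the line. We therefore also obtain the
multivariate pure DP theorem of~\cite{KSU20}, without its factors of $\log d$.

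\begin{theorem}[Theorem~\ref{thm:high}]\label{thm:high-intro}
Let $k\ge2$, $0<\eps,\alpha<1$, and $R>1$. For distributions on $\R^d$ with
$\|\mu\|_2\le R$ and $k$-th moment at most $1$ in every direction, an $\eps$-DP algorithm
achieves $\ell_2$ error $\alpha$ with probability at least $2/3$ from
\[
O\left(\frac d{\alpha^2}+\frac d{\eps\alpha^{\frac{k}{k-1}}}+\frac{d\log R}{\eps}\right)
\]
samples.
\end{theorem}

Sections~\ref{sec:lemmata}, \ref{sec:alg} and~\ref{sec:lower} contain the entire proof of
Theorem~\ref{thm:main}, and quote no result about privacy. Under concentrated or
approximate DP only the term involving $R$ changes. We prove these variants as well, in
Section~\ref{sec:relax} and Remark~\ref{rem:relax}; their upper bounds do use a standard
private histogram. As in~\cite{KSU20}, the multivariate pure DP estimator is not
computationally efficient. We do not revisit the polynomial-time multivariate estimators
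or the multivariate lower bounds of that paper.

\subsection{Related Work}

The shortest earlier proof that we know of the upper bound in Theorem~\ref{thm:main} is
the two-stage one of~\cite{KSU20}, which builds on Karwa and Vadhan~\cite{KV18}. It
analyzes a private histogram, conditions on the interval found, bounds the bias, variance
and noise of a clipped mean on fresh data, and takes a median of repetitions. The coarse
stage is still present in recent extensions to person-level
privacy~\cite{AKMMSU24,Low26}. Agarwal et al.~\cite{AKMMSU24} also streamline the
multivariate tournament, while keeping its structure. Our proof has no coarse stage,
conditioning, median, or tournament. What remains is the usual bias and variance
calculation, made once at the true mean, together with Lemma~\ref{lem:sample}.

The parts of our estimator are known. The equation $F(\theta)=0$ defines Huber's
estimator~\cite{Hub64}, and the use of exponential moments to analyze such equations under
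heavy tails goes back to Catoni~\cite{Cat12}. Running the exponential
mechanism~\cite{MT07} on the size of a gradient is the $K$-norm gradient mechanism of
Reimherr and Awan~\cite{RA19}, and Algorithm~\ref{alg:main} is exactly that mechanism for
the Huber loss. Their utility theorem is asymptotic and assumes strong convexity, which
the Huber loss lacks. Zhao et al.~\cite{ZLS24} privatize Huber's estimator differently,
by adding noise to it. Liu, Kong, Kakade, and Oh~\cite{LKKO21} score a candidate by a
robust estimate of its distance to the mean, maximized over directions; they use trimmed
means and obtain approximate DP. Contracting the domain toward the optimum is a familiar
way to analyze the exponential mechanism for convex losses (compare~\cite{BST14}). Our
contribution is the finite-sample analysis through~\eqref{eq:key}, which we have not seen
elsewhere.

Another route with a single stage is to convert a robust estimator into a private
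one~\cite{AUZ23,HKMN23}. This requires a robust estimator and its analysis as input. The
basic conversion~\cite{AUZ23} also multiplies the middle term by $\log(R/\alpha)$, and
avoiding this calls for a finer sum over corruption levels as in~\cite{HKMN23}. For $k=2$,
Hopkins, Kamath, and Majid~\cite{HKM22} give a polynomial-time multivariate estimator and
discuss additive dependence on $\log(1/\beta)$. We claim novelty for the proof, and not
for the rates.

The lower bounds use standard constructions: rare outliers~\cite{BD14,KSU20}, Le Cam's two
points, and a packing~\cite{HT10}. Lemma~\ref{lem:hybrid} is an elementary form of the
coupling bounds in~\cite{BD14,KV18,ASZ18}.

\section{Preliminaries}\label{sec:prelim}

\begin{definition}
For $k\ge2$, a distribution $\cD$ on $\R^d$ with mean $\mu$ has \emph{$k$-th moment at most
$1$} if $\E_{X\sim\cD}|\iprod{v,X-\mu}|^k\le1$ for all unit vectors $v$. By Jensen's
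inequality, its variance in each direction is then at most $1$.
\end{definition}

\begin{definition}[\cite{DMNS06,BS16}]
Two datasets of size $n$ are \emph{neighbors} if they differ in one entry. An algorithm
$\cA$ is \emph{$(\eps,\delta)$-DP} if
\[
\Pr[\cA(X)\in S]\le e^\eps\Pr[\cA(X')\in S]+\delta
\]
for all neighbors $X,X'$ and measurable sets $S$. It is \emph{$\eps$-DP}, or pure DP, if
this holds with $\delta=0$. It is \emph{$\rho$-zCDP} if the R\'enyi divergences satisfy
$D_q(\cA(X)\|\cA(X'))\le q\rho$ for all neighbors and all $q>1$.
\end{definition}

For $a\le b$, write $\clip{x}{a}{b}=\min\{\max\{x,a\},b\}$. This is nondecreasing in each
of $x$, $a$ and $b$. Logarithms are natural.

\section{Estimating in One Dimension}

Given samples $X_1,\dots,X_n$ and a target accuracy $0<\alpha\le1$, define
\begin{equation}\label{eq:def}
\tau=\frac\alpha{16},\qquad T=\tau^{-\frac1{k-1}},\qquad
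F(\theta)=\frac1n\sum_{i=1}^n\clip{\theta-X_i}{-2T}{2T}.
\end{equation}
Since $k\ge2$, we have $1\le T\le1/\tau$.

\subsection{Technical Lemmata}\label{sec:lemmata}

The first lemma shows that $|F|$ measures distance to the mean, up to distance $T$.

\begin{lemma}\label{lem:score}
Let $X_1,\dots,X_n$ be independent samples from a distribution on $\R$ with mean $\mu$ and
$k$-th moment at most $1$. With probability at least $1-2e^{-n\tau^2/5}$, every
$\theta\in\R$ satisfies
\[
\min\{|\theta-\mu|,T\}-2\tau\;\le\;|F(\theta)|\;\le\;|\theta-\mu|+2\tau .
\]
\end{lemma}

\begin{proof}
For all real $t$ and $w$,
\begin{equation}\label{eq:key}
\clip{t+w}{-2T}{2T}\;\le\;\max\{t,-T\}+\clip{w}{-T}{3T}.
\end{equation}
Indeed, by monotonicity we may assume $t\ge-T$. The left side equals
$t+\clip{w}{-2T-t}{2T-t}$, and these two endpoints are at most $-T$ and $3T$ respectively.

Put $W_i=\mu-X_i$ and $Z_i=\clip{W_i}{-T}{3T}$. Clipping increases $W_i$ only when
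$W_i<-T$, and then by at most $|W_i|\le|W_i|^k/T^{k-1}$. Hence $\E Z_i\le T^{1-k}=\tau$.
Also $\E Z_i^2\le\E W_i^2\le1$. Take $s=\tau/3$, so that $sZ_i\le1$. Since
$e^x\le1+x+x^2$ for $x\le1$, we have $\E e^{sZ_i}\le e^{s\tau+s^2}$, and Markov's
inequality gives
\[
\Pr\Big[\frac1n\sum_iZ_i>2\tau\Big]\le e^{n(s^2-s\tau)}\le e^{-n\tau^2/5}.
\]
Outside this event, averaging~\eqref{eq:key} over $w=W_1,\dots,W_n$ gives, for every $t$,
the upper bound in
\[
\min\{t,T\}-2\tau\;\le\;F(\mu+t)\;\le\;\max\{t,-T\}+2\tau .
\]
The lower bound is the same statement for the samples $-X_i$. Considering $t\ge0$ and
$t\le0$ separately gives the lemma.
\end{proof}

The second lemma shows that any such score is good for the exponential mechanism. We state
it in $\R^d$ for later use. For Theorem~\ref{thm:main}, read $d=1$, $K=[-R,R]$ and
$r(\theta)=|\theta-\mu|$.

\begin{lemma}\label{lem:sample}
Let $R\ge1$, $\gamma>0$ and $0<\alpha\le1\le T$. Let $K\subset\R^d$ be a convex body
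containing $\mu$, and let $r(\theta)=\|\theta-\mu\|$ for some norm, with $r\le2R$ on $K$.
Suppose that a continuous function $L$ satisfies
\[
\min\{r,T\}-\alpha/8\le L\le r+\alpha/8\quad\text{on }K.
\]
If $\hat\mu\in K$ has density proportional to $e^{-\gamma L}$, then
\[
\Pr[r(\hat\mu)>\alpha]\le2^de^{-\gamma\alpha/4}+(4R)^de^{-\gamma T/4}.
\]
\end{lemma}

\begin{proof}
Let $I(\lambda)=\int_Ke^{-\lambda\gamma r}$. For $0<\lambda\le1$, the substitution
$\theta\mapsto\mu+\lambda(\theta-\mu)$ maps $K$ into itself and multiplies $r$ by
$\lambda$, so $I(\lambda)\le\lambda^{-d}I(1)$.

At points of $K$ where $r>\alpha$, we have $r\ge\frac\alpha2+\frac r2$ and
$T\ge\frac T2+\frac r{4R}$. Using $e^{-\gamma\min\{r,T\}}\le e^{-\gamma r}+e^{-\gamma T}$,
we get
\[
\Pr[r(\hat\mu)>\alpha]
\le\frac{e^{\gamma\alpha/8}\left(e^{-\gamma\alpha/2}I(\tfrac12)+e^{-\gamma T/2}I(\tfrac1{4R})\right)}
{e^{-\gamma\alpha/8}I(1)}
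\le e^{\gamma\alpha/4}\left(2^de^{-\gamma\alpha/2}+(4R)^de^{-\gamma T/2}\right).
\]
The lemma follows because $\alpha\le T$.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

\begin{algorithm}[h]
\caption{One-Step Pure DP Mean Estimator}\label{alg:main}
\KwIn{Samples $X_1,\dots,X_n\in\R$. Parameters $\eps,\alpha,k,R$.}
\KwOut{$\hat\mu\in\R$.}
Define $T$ and $F$ by~\eqref{eq:def}, and set $\gamma\gets\eps n/(8T)$\;
\Return $\hat\mu\in[-R,R]$, drawn with density proportional to $e^{-\gamma|F(\theta)|}$\;
\end{algorithm}

\begin{theorem}\label{thm:upper}
Let $\eps>0$, $0<\alpha\le1$, $R\ge1$ and $0<\beta\le1/3$. Algorithm~\ref{alg:main} is
$\eps$-DP. Given
\[
n\ge C\left(\frac{\log(1/\beta)}{\alpha^2}+\frac{\log(1/\beta)}{\eps\alpha^{\frac{k}{k-1}}}
+\frac{\log R}{\eps}\right)
\]
samples from a distribution with mean $\mu\in[-R,R]$ and $k$-th moment at most $1$, it
satisfies $|\hat\mu-\mu|\le\alpha$ with probability at least $1-\beta$. Here $C$ is an
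absolute constant.
\end{theorem}

\begin{proof}
\textbf{Privacy:} Replacing one sample changes $|F(\theta)|$ by at most $4T/n$. So the
weight $e^{-\gamma|F(\theta)|}$ and its integral each change by a factor of at most
$e^{\eps/2}$, and the density changes by a factor of at most $e^\eps$.

\medskip\noindent\textbf{Accuracy:} Since $2\tau=\alpha/8$, the conclusion of
Lemma~\ref{lem:score} is the hypothesis of Lemma~\ref{lem:sample} for $L=|F|$. Therefore
\[
\Pr[|\hat\mu-\mu|>\alpha]\le2\exp\left(-\frac{n\tau^2}5\right)
+2\exp\left(-\frac{\eps n\tau^{\frac k{k-1}}}2\right)+4R\exp\left(-\frac{\eps n}{32}\right).
\]
As $\tau^{k/(k-1)}\ge\alpha^{k/(k-1)}/256$ and $\alpha\le1$, each term is at most $\beta/3$
when $C$ is large enough.
\end{proof}

The function $|F|$ is piecewise linear with at most $2n+1$ breakpoints. After sorting them,
$\hat\mu$ can be sampled exactly with $O(n)$ operations on real numbers, so the algorithm
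is efficient.

\subsection{Estimating with CDP and Approximate DP}\label{sec:relax}

This subsection is not needed for Theorem~\ref{thm:main}. To benefit from a weaker notion
of privacy, we shrink $R$ to a constant with a histogram, as in~\cite{KV18,KSU20}.

\begin{theorem}\label{thm:relax}
Let $0<\delta\le\eps\le1$. The term $\log(R)/\eps$ in Theorem~\ref{thm:upper} can be
replaced by $\sqrt{\log R}/\eps$ for an $\frac{\eps^2}2$-zCDP algorithm, and by
$\log(1/\delta)/\eps$ for an $(\eps,\delta)$-DP algorithm.
\end{theorem}

\begin{proof}
Count the samples in each bin $[8j,8j+8)$, $j\in\mathbb Z$, that meets $[-R-4,R+4]$.
Release the counts with the appropriate algorithm of Lemma~\ref{lem:hist}, and let $c$ be
the center of a bin with the largest released count. Then run Algorithm~\ref{alg:main}
with $[c-8,c+8]$ in place of $[-R,R]$.

\medskip\noindent\textbf{Privacy:} This follows from Lemma~\ref{lem:comp}, after dividing
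the privacy parameters by constants.

\medskip\noindent\textbf{Accuracy:} By the inequalities of Chebyshev and Hoeffding, at
least $7n/8$ samples lie in $J=[\mu-4,\mu+4]$, except with probability $e^{-n/128}$. Two
bins meet $J$. One of them then holds at least $7n/16$ samples, while each bin missing $J$
holds at most $n/8$. For the stated $n$, Lemma~\ref{lem:hist} makes all counts accurate to
within $n/8$, except with probability $\beta/3$. (In the approximate case,
$\delta\le\eps$ absorbs the $\log n$.) So the chosen bin meets $J$, and $|c-\mu|\le8$.
Lemma~\ref{lem:score} holds for all $\theta\in\R$ at once, so we may apply
Lemma~\ref{lem:sample} to $K=[c-8,c+8]$ with $R=8$ and finish as before.
\end{proof}

\subsection{Lower Bound}\label{sec:lower}

Both privacy terms follow from one estimate. We write $\Pr_P[S]$ for the probability that
$\cA$ outputs a point of $S$ when given $n$ independent samples from $P$.

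\begin{lemma}\label{lem:hybrid}
Let $\cA$ be $(\eps,\delta)$-DP with $0\le\eps\le1$, and let $P=(1-p)P_0+pQ$ be a mixture
of two distributions. For every measurable $S$,
\[
\Pr\nolimits_P[S]\le e^{2\eps pn}\left(\Pr\nolimits_{P_0}[S]+\delta pn\right).
\]
\end{lemma}

\begin{proof}
Let $q_i$ be the probability of $S$ when the first $i$ samples come from $P$ and the others
from $P_0$. Condition on the component from which sample $i+1$ is drawn. Since
$e^\eps\le1+2\eps$,
\[
q_{i+1}\le(1-p)q_i+p(e^\eps q_i+\delta)\le e^{2\eps p}(q_i+\delta p).
\]
Now iterate.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $0<\alpha<1<R$ and $0\le\eps,\delta\le1$. Suppose that an $(\eps,\delta)$-DP algorithm
with $n$ samples has error at most $\alpha$ with probability at least $2/3$, for each
distribution with mean in $(-R,R)$ and $k$-th moment at most $1$. Then
\[
n\ge\frac1{360(\eps+\delta)\alpha^{\frac k{k-1}}},\qquad
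n\ge\frac1{144\alpha^2},\qquad\text{and, if $\delta=0$,}\quad n\ge\frac{\log R}{2\eps}.
\]
\end{theorem}

\begin{proof}
\textbf{Rare outliers:} If $\alpha\le1/6$, let $p=(6\alpha)^{k/(k-1)}$, and let $P_0$ and
$Q$ be the point masses at $0$ and $p^{-1/k}/2$. The mixture $P=(1-p)P_0+pQ$ has mean
$3\alpha$ and $\E|X|^k=2^{-k}$. By Minkowski's inequality, its $k$-th central moment is at
most $1$. If $\alpha>1/6$, let $p=1$, and let $P_0$ and $Q$ be the point masses at $-1$ and
$1$. In both cases $p\le36\alpha^{k/(k-1)}$, and the means of $P_0$ and $P$ are more than
$2\alpha$ apart. Taking $S$ to be the $\alpha$-neighborhood of the mean of $P$,
Lemma~\ref{lem:hybrid} gives
\[
\tfrac23\le e^{2\eps pn}\left(\tfrac13+\delta pn\right).
\]
This forces $(\eps+\delta)pn\ge1/10$, which proves the first bound.

\medskip\noindent\textbf{Sampling error:} Since $n\ge1$, we may assume $\alpha\le1/6$. Let
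$P_\pm$ be the distributions on $\{-\frac12,\frac12\}$ with means $\pm2\alpha$. Their
$k$-th moments are at most $1$, and the algorithm tells them apart with probability at
least $2/3$. By Lemma~\ref{lem:lecam},
\[
\tfrac19\le\TV(P_+^n,P_-^n)^2\le1-(1-16\alpha^2)^n\le16\alpha^2n .
\]

\medskip\noindent\textbf{Range:} The interval $(-R,R)$ contains $m=\lceil R\rceil\ge2$
points spaced $2$ apart, and their $\alpha$-neighborhoods are disjoint. Let $P_0$ be the
point mass at one of them. The neighborhood $S$ of some other point $x$ has
$\Pr_{P_0}[S]\le1/(3(m-1))\le2/(3R)$. Apply Lemma~\ref{lem:hybrid} with $p=1$ and $Q$ the
point mass at $x$:
\begin{equation}\label{eq:pack}
\frac23\le e^{2\eps n}\left(\frac2{3R}+\delta n\right).
\end{equation}
For $\delta=0$ this says $e^{2\eps n}\ge R$.
\end{proof}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\begin{remark}\label{rem:relax}
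The same instances show that the bounds for the relaxations are tight at constant failure
probability.

For $0<\delta\le\eps$, the first bound gives $\eps n=\Omega(1)$. Substituting
$n\le e^{\eps n}/\eps$ in~\eqref{eq:pack} gives
$e^{3\eps n}\ge\frac25\min\{R,\eps/\delta\}$. Hence
$n=\Omega(\log(\min\{R,\eps/\delta\})/\eps)$. When $\delta\le\eps^2$, Theorem~\ref{thm:lower}
and this bound match the better of Theorems~\ref{thm:upper} and~\ref{thm:relax}.

By Pinsker's inequality, an $\frac{\eps^2}2$-zCDP algorithm is $(0,\eps/2)$-DP. So the
first two bounds apply to it, and again $\eps n=\Omega(1)$. For the two point masses in the
range argument, the Cauchy--Schwarz inequality and Lemma~\ref{lem:comp} give
$\frac49\le\Pr_Q[S]^2\le e^{\eps^2n^2}\Pr_{P_0}[S]\le e^{\eps^2n^2}\cdot\frac2{3R}$. Hence
$n=\Omega(\sqrt{\log R}/\eps)$.
\end{remark}

\section{Estimating in High Dimensions with Pure DP}

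In $\R^d$ we use the largest of the univariate scores over a net of directions. No further
lemma is needed.

\begin{theorem}\label{thm:high}
Let $\eps>0$, $0<\alpha\le1$, $R\ge1$ and $0<\beta\le1/3$. There is an $\eps$-DP algorithm
that, given
\[
n\ge C\left(\frac{d+\log(1/\beta)}{\alpha^2}
+\frac{d+\log(1/\beta)}{\eps\alpha^{\frac k{k-1}}}+\frac{d\log R}{\eps}\right)
\]
samples from a distribution on $\R^d$ with $\|\mu\|_2\le R$ and $k$-th moment at most $1$,
returns $\hat\mu$ with $\|\hat\mu-\mu\|_2\le\alpha$ with probability at least $1-\beta$.
Here $C$ is an absolute constant.
\end{theorem}

\begin{proof}
Let $V$ be a $\frac12$-net of the unit sphere with $|V|\le5^d$ (Lemma~\ref{lem:net}). Then
$\|x\|_V=\max_{v\in V}|\iprod{v,x}|$ is a norm, and
$\frac12\|x\|_2\le\|x\|_V\le\|x\|_2$. With $\tau$, $T$ and $\gamma$ as before, draw
$\hat\mu$ from the ball $K=\{\theta:\|\theta\|_2\le R\}$ with density proportional to
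$e^{-\gamma L}$, where
\[
L(\theta)=\max_{v\in V}\left|\frac1n\sum_{i=1}^n\clip{\iprod{v,\theta-X_i}}{-2T}{2T}\right|.
\]

\noindent\textbf{Privacy:} Replacing one sample changes $L(\theta)$ by at most $4T/n$, so
the argument of Theorem~\ref{thm:upper} applies.

\medskip\noindent\textbf{Accuracy:} Apply Lemma~\ref{lem:score} to the samples
$\iprod{v,X_i}$ for each $v\in V$, and take the maximum of its conclusions over $v$. This
is the hypothesis of Lemma~\ref{lem:sample} for the norm $\|\cdot\|_V$. Therefore
\[
\Pr[\|\hat\mu-\mu\|_2>2\alpha]\le2\cdot5^d\exp\left(-\frac{n\tau^2}5\right)
+2^d\exp\left(-\frac{\eps n\tau^{\frac k{k-1}}}2\right)
+(4R)^d\exp\left(-\frac{\eps n}{32}\right).
\]
This is at most $\beta$ for the stated $n$. Finally, replace $\alpha$ by $\alpha/2$.
\end{proof}

\appendix
\section{Useful Facts}

The following results are standard. Only the first is used for Theorem~\ref{thm:main}. The
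last two are used only for the relaxed notions of privacy.

\begin{lemma}[Le Cam; see {\cite[Section~2.4]{Tsy09}}]\label{lem:lecam}
If $P$ and $Q$ are distributions on a finite set and $b=\sum_x\sqrt{P(x)Q(x)}$, then the
total variation distance satisfies $\TV(P^n,Q^n)^2\le1-b^{2n}$.
\end{lemma}

\begin{lemma}[Nets {\cite[Section~4.2]{Ver18}}]\label{lem:net}
There is a set $V$ of at most $5^d$ unit vectors in $\R^d$ such that every unit vector is
within Euclidean distance $1/2$ of $V$.
\end{lemma}

\begin{lemma}[Composition and groups~\cite{DMNS06,BS16,Vad17}]\label{lem:comp}
Under adaptive composition, the parameters $(\eps,\delta)$ of DP add, and so do the
parameters $\rho$ of zCDP. An $\eps$-DP algorithm is $\frac{\eps^2}2$-zCDP. If $\cA$ is
$\rho$-zCDP, then $D_2(\cA(X)\|\cA(X'))\le2\rho n^2$ for any two datasets of size $n$.
\end{lemma}

\begin{lemma}[Histograms~\cite{BS16,Vad17}]\label{lem:hist}
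Let $0<\eps\le1$ and $0<\delta\le1$. The counts of $n$ points in $B$ disjoint bins can be
released so that, with probability at least $1-\beta$, every count has error
$O(\sqrt{\log(2B/\beta)}/\eps)$ under $\frac{\eps^2}2$-zCDP, or error
$O(\log(2n/(\delta\beta))/\eps)$ under $(\eps,\delta)$-DP. The first algorithm adds
Gaussian noise to each count. The second adds Laplace noise to the nonzero counts and
reports small results as zero.
\end{lemma}

\end{document}
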